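\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Memoryless Online Routing on Delaunay Triangulations\\ with Routing Ratio $2.4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online routing algorithm moves a message along the edges of a geometric graph, choosing each edge from local information. It has \emph{routing ratio} $\lambda$ if a message from $s$ to $t$ never travels more than $\lambda$ times the Euclidean distance between $s$ and $t$.

We give a deterministic $1$-local algorithm with routing and competitive ratios at most $2.4$ on every Delaunay triangulation. The best previous bound was $3.56$, which had itself replaced the bound $5.90$ for Chew's algorithm. The new algorithm is memoryless: the header holds the coordinates of $t$ and nothing else, not even those of $s$.

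Our bound is smaller than the known lower bounds for the Delaunay triangulations defined by squares ($2.70$) and by equilateral triangles ($2.88$). Of these three shapes, the circle therefore admits the smallest routing ratio.
\end{abstract}

\section{Introduction}

A message in a network often has to find its way without a map. The standard geometric model for this problem is a graph whose vertices are points in the plane and whose edges are segments, weighted by their lengths. A message travels from a source $s$ to a target $t$. A routing algorithm is \emph{$k$-local} if it chooses the next edge from the message header and the part of the graph within $k$ hops of the current vertex. It is \emph{memoryless} if the header contains only the coordinates of $t$.

Write $|pq|$ for the Euclidean distance between $p$ and $q$. The \emph{routing ratio} of an algorithm is the supremum of the length of its route divided by $|st|$. Dividing instead by the length of a shortest path in the graph gives the \emph{competitive ratio}, which can only be smaller. The \emph{spanning ratio} of the graph is the largest value of the shortest-path length divided by $|st|$. It measures what can be achieved with complete information.

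This paper concerns the Delaunay triangulation, whose spanning ratio is now known almost exactly. Dobkin et al.~\cite{DFS} showed that it is bounded. Keil and Gutwin~\cite{KG} lowered the bound to $2.42$, Xia~\cite{Xia} to $1.998$, and Mo et al.~\cite{MCD} recently to $1.5949$. The lower bound of Xia and Zhang~\cite{XZ} is $1.5932$.

Much less is known about the routing ratio. Bose and Morin~\cite{BM} proved that two natural memoryless rules, greedy routing and compass routing, have unbounded competitive ratio on Delaunay triangulations, and they gave a competitive algorithm that uses additional memory. Bose et al.~\cite{BDDT} obtained the ratio $15.48$. Bonichon, Bose, De Carufel, Perkovi\'c and van Renssen~\cite{BBDPR} adapted Chew's algorithm~\cite{Che86} to circles and proved the bound $5.90$. They also showed that no deterministic $k$-local algorithm does better than $1.70$. The best upper bound that we know of is $3.56$, for the MixedChordArc algorithm of Bonichon, Bose, De Carufel, Despr\'e, Hill and Smid~\cite{BBDDHS}. The last two algorithms follow the triangles crossed by the segment $[st]$, so their headers contain both $s$ and $t$.

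We present a memoryless $1$-local algorithm with routing ratio at most $2.4$ (Theorem~\ref{thm:main}). To our knowledge, no memoryless algorithm was previously known to have a bounded ratio on Delaunay triangulations. The bound is also slightly smaller than the ratio $1+\sqrt2$ obtained in~\cite{BBCKLV} for the special case of Gabriel triangulations. Finally, it is smaller than the lower bounds that hold when the empty circles in the definition of the triangulation are replaced by squares~\cite{BBDPR} or by equilateral triangles~\cite{BFRV}. Table~\ref{tab:known} collects these results. We do not claim that $2.4$ is optimal, and the gap to $1.70$ remains open.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Empty shape} & \textbf{triangle} & \textbf{square} & \textbf{circle}\\ \hline\hline
spanning ratio, upper bound & $2$~\cite{Che89} & $2.61$~\cite{BGHP} & $1.5949$~\cite{MCD}\\ \hline
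spanning ratio, lower bound & $2$~\cite{Che89} & $2.61$~\cite{BGHP} & $1.5932$~\cite{XZ}\\ \hline
routing ratio, earlier upper bound & $5/\sqrt3$~\cite{BFRV} & $\sqrt{10}$~\cite{Che86} & $3.56$~\cite{BBDDHS}\\ \hline
routing ratio, new upper bound & & & $\mathbf{2.4}$ (Theorem~\ref{thm:main})\\ \hline
routing ratio, lower bound & $5/\sqrt3$~\cite{BFRV} & $2.707$~\cite{BBDPR} & $1.701$~\cite{BBDPR}\\ \hline
\end{tabular}
\caption{Spanning and routing ratios for three kinds of Delaunay triangulation.}
\label{tab:known}
\end{table}

Our algorithm does not follow the segment $[st]$. We assign to every empty disk through the current vertex a potential that estimates the length of the remaining route, and we consider a disk of least potential. If a certain arc of its boundary contained no vertex, the disk could be pushed through that arc and its potential would decrease. So the arc contains a vertex, and moving to that vertex is paid for by the drop in potential.

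Several ingredients come from earlier work. Keil and Gutwin~\cite{KG} bound Delaunay paths by arcs of empty circles, and MixedChordArc~\cite{BBDDHS} chooses the next vertex by comparing sums of a chord and an arc. Potentials on disks, and the deformation of a disk with two boundary points held fixed, appear in Xia's analysis~\cite{Xia}. The pencil lemma of Mo et al.~\cite{MCD} reduces such a deformation to a differential inequality, as our Lemma~\ref{lem:push} does. The new elements here are the potential itself, which refers to $t$ but not to a line through $t$, and its minimization over a Voronoi cell, which turns the analysis into a local rule. The proof uses only textbook properties of Delaunay triangulations.

\section{The Routing Algorithm}
\label{sec:alg}

Let $P$ be a finite set of points, not all collinear. Fix a Delaunay triangulation of $P$, that is, a triangulation in which no circumcircle of a triangle has a point of $P$ in its interior. Cocircular points are allowed. The \emph{Voronoi cell} of $p\in P$ is the closed convex set
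\[
V(p)=\{c\in\mathbb R^2 : |cp|\le |cq| \text{ for all } q\in P\}.
\]
It consists of the centers of the empty circles through $p$, and it has $p$ in its interior. We use two standard facts (see, e.g.,~\cite{BCKO}).
\begin{itemize}
\item[(D1)] The cell $V(p)$ is the intersection of the half-planes $\{c:|cp|\le|cq|\}$ over the neighbors $q$ of $p$. For each neighbor $q$, the set $V(p)\cap V(q)$ is nonempty. It is the part of $V(p)$ on the bisector of $p$ and $q$.
\item[(D2)] If $p,q\in P$ lie on an empty circle and one of the two open arcs between them contains no point of $P$, then $p$ and $q$ are neighbors.
\end{itemize}

Fix the target $t\in P$, and let
\[
h(\theta)=1.15\,\theta+0.15\sin\theta .
\]
Note that $h(0)=0$ and $1\le h'\le 1.3$ everywhere. Let $p$ and $c$ be points with $|cp|\le|ct|$, which is the case whenever $p\in P$ and $c\in V(p)$. Put
\[
r=|cp|,\qquad L=|ct|,\qquad \theta=\angle pct\in[0,\pi].
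\]
The \emph{potential} of $p$ with respect to the center $c$ is
\begin{align}
\psi(p,c)&=r\,h(\theta)+(L-r)\Bigl(2.4+\frac{r}{2L}\Bigr)+0.01\,r \label{eq:psi1}\\
&=r\,h(\theta)+2.4\,L-1.89\,r-\frac{r^2}{2L}. \label{eq:psi2}
\end{align}
For $r=0$ we set $\psi(p,p)=2.4\,|pt|$. The first term of~\eqref{eq:psi1} pays for walking around the circle to the point nearest to $t$. The second pays for the gap between that point and $t$. The third ensures that minima exist on unbounded cells.

When the message is at a vertex $p\ne t$, it is forwarded as follows.
\begin{itemize}
\item For each neighbor $q$ of $p$, compute
\[
w_p(q)=|pq|+\min_{c\in V(p)\cap V(q)}\psi(q,c).
\]
\item Move to a neighbor $q$ for which $w_p(q)$ is smallest, breaking ties by any fixed rule.
\end{itemize}
By (D1), this decision depends only on $p$, its neighbors and $t$. The algorithm is therefore $1$-local and memoryless. As usual, the model does not restrict the computation done at a vertex. Section~\ref{sec:finite} shows that the minimization can be replaced by a finite search at an arbitrarily small loss.

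The following lemma shows that the rule is well defined.

\begin{lemma}\label{lem:basic}
For every $p\in P$, the function $\psi(p,\cdot)$ satisfies $\psi(p,c)\ge 0.01\,|ct|$ on $V(p)$, and it attains a minimum on every nonempty closed subset of $V(p)$.
\end{lemma}

\begin{proof}
Since $r\le L$, equation~\eqref{eq:psi1} gives $\psi(p,c)\ge 2.4(L-r)+0.01r\ge 0.01L$. The function is continuous where $r>0$. It is also continuous at $c=p$, because all terms of~\eqref{eq:psi2} other than $2.4L$ are $O(r)$. Its sublevel sets in $V(p)$ are thus compact.
\end{proof}

\section{Routing Ratio}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
On every Delaunay triangulation, and for all vertices $s$ and $t$, the algorithm of Section~\ref{sec:alg} reaches $t$ from $s$ along a path of length at most $2.4\,|st|$.
\end{theorem}

\subsection{Preliminaries}
\label{sec:prelim}

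For $p\in P$, define
\[
\Psi(p)=\min_{c\in V(p)}\psi(p,c).
\]
Lemma~\ref{lem:basic} and the choice $c=p$ give
\begin{equation}\label{eq:range}
0\le\Psi(p)\le 2.4\,|pt|.
\end{equation}

Until the end of Section~\ref{sec:push}, fix a vertex $p\neq t$ and a center $c\in V(p)$ with $r>0$ and $\theta>0$. Let $C$ be the circle with center $c$ through $p$, and let $\rho=r/L\in(0,1]$. We measure polar angles around $c$, oriented so that $t$ has angle $0$ and $p$ has angle $\theta$.

A \emph{split} of $\theta$ is a pair $(\omega,\delta)$ with $0<\delta<\omega$ and $\omega+\delta=\theta$. Given a split, put $\beta=\omega-\delta\in(0,\theta)$. Let $z$ be the point of $C$ at angle $-\beta$, and let $\mathcal A$ be the arc of $C$ formed by the angles in $[-\beta,\theta)$; see Figure~\ref{fig:arc}. This arc subtends the angle $2\omega<2\pi$, its midpoint is at angle $\delta$, and $|pz|=2r\sin\omega$.

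\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.7]
\draw[gray] (0,0) circle (1);
\draw[line width=1.8pt] (-67:1) arc (-67:162:1);
\draw[dashed] (0,0)--(2.2,0);
\draw[gray] (162:1)--(0,0)--(-67:1);
\draw[dotted,thick] (162:1)--(-67:1);
\draw[->,thick] (0,0)--(47.5:0.8) node[left=2pt] {$e$};
\draw (0.35,0) arc (0:47.5:0.35); \node at (23:0.48) {$\delta$};
\draw (47.5:0.22) arc (47.5:162:0.22); \node at (105:0.35) {$\omega$};
\draw (0.27,0) arc (0:-67:0.27); \node at (-33:0.42) {$\beta$};
\fill (0,0) circle (0.025) node[below left] {$c$};
\fill (162:1) circle (0.035) node[left] {$p$};
\fill (2.2,0) circle (0.035) node[right] {$t$};
\draw[fill=white] (-67:1) circle (0.035) node[below] {$z$};
\node at (75:1.17) {$\mathcal A$};
\node at (220:1.17) {$C$};
\end{tikzpicture}
\caption{A split $\theta=\omega+\delta$ and its arc $\mathcal A$. If $\mathcal A$ contains no vertex, the center can be moved in the direction $e$ and the circle through $p$ stays empty.}
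\label{fig:arc}
\end{figure}

Two functions of the split govern the analysis. With $\theta=\omega+\delta$, they are
\begin{align}
G(\omega,\delta)&=1.15\,\delta+0.15\cos\omega\sin\delta-\sin\omega, \label{eq:G}\\
F(\omega,\delta,\rho)&=\Bigl(2.4+\frac{\rho^2}{2}\Bigr)\cos\delta+\bigl(h(\theta)-1.89-\rho\bigr)\cos\omega-h'(\theta)\,(\sin\omega+\rho\sin\delta). \label{eq:F}
\end{align}

\subsection{Moving the Message or Moving the Disk}
\label{sec:push}

The sign of $G$ determines whether the potential pays for a move to any point of $\mathcal A$.

\begin{lemma}\label{lem:arc}
If $G(\omega,\delta)\ge0$, then every point $q\in\mathcal A$ satisfies $|pq|+\psi(q,c)\le\psi(p,c)$.
\end{lemma}

\begin{proof}
Let $\varphi\in[-\beta,\theta)$ be the polar angle of $q$. The points $p$ and $q$ have the same values of $r$ and $L$, so
\[
\psi(p,c)-\psi(q,c)=r\bigl(h(\theta)-h(|\varphi|)\bigr).
\]
If $\varphi\ge0$, then $h'\ge1$ shows that this is at least $r(\theta-\varphi)\ge|pq|$.

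Suppose that $\varphi<0$. We have
\[
h(\theta)-h(\beta)=2.3\,\delta+0.3\cos\omega\sin\delta=2G(\omega,\delta)+2\sin\omega\ge2\sin\omega .
\]
Using $h'\ge1$ again,
\[
|pq|\le|pz|+|zq|\le 2r\sin\omega+r(\beta-|\varphi|)\le r\bigl(h(\theta)-h(\beta)\bigr)+r\bigl(h(\beta)-h(|\varphi|)\bigr).
\]
The right-hand side equals $\psi(p,c)-\psi(q,c)$.
\end{proof}

The sign of $F$ determines whether pushing the disk through $\mathcal A$ lowers the potential.

\begin{lemma}\label{lem:push}
If $\mathcal A$ contains no point of $P$ and $F(\omega,\delta,\rho)>0$, then $\psi(p,c')<\psi(p,c)$ for some $c'\in V(p)$.
\end{lemma}

\begin{proof}
Let $e$ be the unit vector with polar angle $\delta$, and let $c_\tau=c+\tau e$.

We first check that $c_\tau\in V(p)$ for all small $\tau>0$. Let $x\in P\setminus\{p\}$. If $x$ is strictly outside $C$, then $|c_\tau x|>|c_\tau p|$ for small $\tau$ by continuity. Otherwise $x$ lies on $C$ but not on $\mathcal A$, so it has a polar angle $\varphi\in(\theta-2\pi,-\beta)$. Then $\varphi-\delta\in(\omega-2\pi,-\omega)$, and
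\[
|c_\tau x|^2-|c_\tau p|^2=2\tau\, e\cdot(p-x)=2\tau r\bigl(\cos\omega-\cos(\varphi-\delta)\bigr)>0 .
\]
As $P$ is finite, the claim follows.

Now let $r(\tau)=|c_\tau p|$ and $L(\tau)=|c_\tau t|$. Let $\theta(\tau)$ be the oriented angle from $t-c_\tau$ to $p-c_\tau$, chosen continuously with $\theta(0)=\theta$. These functions are smooth near $0$. At $\tau=0$, the vector $p-c_\tau$ rotates at rate $(\sin\omega)/r$ and the vector $t-c_\tau$ at rate $-(\sin\delta)/L$. Hence, at $\tau=0$,
\[
\dot r=-\cos\omega,\qquad \dot L=-\cos\delta,\qquad \dot\theta=\frac{\sin\omega}{r}+\frac{\sin\delta}{L}.
\]
Let $f(\tau)$ be the expression~\eqref{eq:psi2} evaluated at $r(\tau)$, $L(\tau)$ and $\theta(\tau)$. Then
\begin{equation}\label{eq:deriv}
f'(0)=\bigl(h(\theta)-1.89-\rho\bigr)\dot r+\Bigl(2.4+\frac{\rho^2}{2}\Bigr)\dot L+r\,h'(\theta)\,\dot\theta=-F(\omega,\delta,\rho)<0 .
\end{equation}
For small $\tau$, the angle $\angle pc_\tau t$ equals $\min\{\theta(\tau),2\pi-\theta(\tau)\}\le\theta(\tau)$. Since $h$ is increasing on $\mathbb R$, we get $\psi(p,c_\tau)\le f(\tau)<f(0)=\psi(p,c)$ for all small $\tau>0$.
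\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The theorem follows from one inequality at each vertex, which we prove in Section~\ref{sec:key}.

\begin{lemma}[Key Lemma]\label{lem:key}
Every vertex $p\neq t$ has a neighbor $q$ with $w_p(q)\le\Psi(p)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=p_0,p_1,p_2,\dots$ be the vertices visited, and suppose that $p_i\ne t$. The minimum in the definition of $w_{p_i}(p_{i+1})$ is taken over a subset of $V(p_{i+1})$, so it is at least $\Psi(p_{i+1})$. The algorithm minimizes $w_{p_i}$, so Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:step}
|p_ip_{i+1}|+\Psi(p_{i+1})\le w_{p_i}(p_{i+1})\le\Psi(p_i).
\end{equation}
Thus $\Psi$ strictly decreases along the route, and no vertex is visited twice. Since $P$ is finite and the message stops only at $t$, we have $p_n=t$ for some $n$. Summing~\eqref{eq:step} and applying~\eqref{eq:range},
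\[
\sum_{i=0}^{n-1}|p_ip_{i+1}|\le\Psi(s)-\Psi(t)\le2.4\,|st|. \qedhere
\]
\end{proof}

\subsection{Proof of the Key Lemma}
\label{sec:key}

We need a split for which the sign conditions of Lemmas~\ref{lem:arc} and~\ref{lem:push} both hold. Its existence is a trigonometric fact, proved in the Appendix.

\begin{lemma}\label{lem:split}
Every $\theta\in(0,\pi]$ has a split $(\omega,\delta)$ such that $G(\omega,\delta)\ge0$ and $F(\omega,\delta,\rho)>0$ for all $\rho\in[0,1]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Choose $c\in V(p)$ with $\psi(p,c)=\Psi(p)$. We consider three cases and show that the first two cannot occur.

\smallskip\noindent$\bullet$ \textbf{$r=0$.}
Then $c=p$. Let $c'$ be the point of $[pt]$ at a small distance $\tau>0$ from $p$. It lies in $V(p)$, and $\angle pc't=\pi$. By~\eqref{eq:psi2} and $1.15\pi<4.29$,
\[
\psi(p,c')\le1.15\pi\tau+2.4\,(|pt|-\tau)-1.89\,\tau<2.4\,|pt|=\psi(p,c).
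\]
This contradicts the choice of $c$.

\smallskip\noindent$\bullet$ \textbf{$r>0$ and $\theta=0$.}
Then $p$ lies on $[ct]$, so $L-r=|pt|$. By~\eqref{eq:psi1}, $\psi(p,c)>2.4\,|pt|$. This contradicts~\eqref{eq:range}.

\smallskip\noindent$\bullet$ \textbf{$r>0$ and $\theta>0$.}
Take the split given by Lemma~\ref{lem:split}, and let $\mathcal A$ be its arc. By Lemma~\ref{lem:push} and the choice of $c$, the arc $\mathcal A$ contains a point of $P$. Let $q$ be the first such point met when walking along $\mathcal A$ from $p$. By (D2), $q$ is a neighbor of $p$. The circle $C$ is empty and passes through both points, so $c\in V(p)\cap V(q)$. Lemma~\ref{lem:arc} now gives
\[
w_p(q)\le|pq|+\psi(q,c)\le\psi(p,c)=\Psi(p). \qedhere
\]
\end{proof}

\section{Routing with a Finite Search}
\label{sec:finite}

Each forwarding decision minimizes a function of one variable along each edge of a Voronoi cell. Exact minimization is not essential. Fix $\eta\in(0,1)$, and let $\ell(p)$ be the length of a shortest edge at $p$. For each neighbor $q$ of $p$, the set
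\[
V(p)\cap V(q)\cap\{c:|ct|\le240\,|pt|\}
\]
is empty, a point or a segment. Sample it with spacing at most $\eta\,\ell(p)/9$, including its endpoints. The \emph{sampled algorithm} picks a neighbor $q$ and one of its samples $c$ so as to minimize $|pq|+\psi(q,c)$, and moves to $q$. It is again $1$-local and memoryless.

\begin{proposition}
The sampled algorithm has routing ratio at most $2.4/(1-\eta)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}, there are a neighbor $q^*$ and a center $c^*\in V(p)\cap V(q^*)$ with $|pq^*|+\psi(q^*,c^*)\le\Psi(p)$. Lemma~\ref{lem:basic} and~\eqref{eq:range} give $|c^*t|\le240\,|pt|$, so $c^*$ belongs to the set that is sampled for $q^*$.

The computation in~\eqref{eq:deriv} is valid for every direction $e$, and~\eqref{eq:F} gives $|F|\le2.9+2.89+2.6<9$ for $\theta\in[0,\pi]$ and $\rho\in[0,1]$. Hence $\psi(q^*,\cdot)$ is $9$-Lipschitz on $V(p)\cap V(q^*)$. The chosen pair $(q,c)$ therefore satisfies
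\[
|pq|+\Psi(q)\le|pq|+\psi(q,c)\le\Psi(p)+\eta\,\ell(p)\le\Psi(p)+\eta\,|pq| .
\]
So $(1-\eta)|pq|\le\Psi(p)-\Psi(q)$ at every step, and we conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Consider the polygonal curve in the $(\omega,\delta)$-plane that starts at $(0,0)$ and passes in order through the eleven points of Table~\ref{tab:nodes}. Except at the origin, it satisfies $0<\delta<\omega$. Along it, $\theta=\omega+\delta$ increases continuously from $0$ to $3.15>\pi$. It therefore suffices to prove that $G\ge0$ and $F>0$ at every point of the curve other than the origin, for all $\rho\in[0,1]$.

Since $\sin\theta\cos\omega-\cos\theta\sin\omega=\sin\delta$, we can rewrite~\eqref{eq:F} as
\begin{equation}\label{eq:quad}
F=F_0-\rho S+\tfrac12\rho^2\cos\delta,
\end{equation}
where
\begin{align*}
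F_0&=2.4\cos\delta+(1.15\,\theta-1.89)\cos\omega-1.15\sin\omega+0.15\sin\delta,\\
S&=\cos\omega+(1.15+0.15\cos\theta)\sin\delta .
\end{align*}

\smallskip\noindent$\bullet$ \textbf{The first segment.}
Here $\delta=0.8\,\omega$ and $0<\omega\le0.6$. We have $\cos\omega\ge0.82$, and $\sin x\ge x(1-x^2/6)$ gives $\sin\delta\ge0.76\,\omega$. Hence
\[
G\ge(0.92+0.15\cdot0.82\cdot0.76-1)\,\omega>0 .
\]
Let $D=\cos\delta-\cos\omega=2\sin(0.9\,\omega)\sin(0.1\,\omega)$. The same estimate for the sine, together with $\sin x\le x$, gives $0.17\,\omega^2\le D\le0.18\,\omega^2$. In particular $D<\sin\delta$, so
\[
\partial F/\partial\rho=\rho\cos\delta-S\le D-\sin\delta<0 .
\]
We may thus take $\rho=1$, where
\[
F=2.9\,D+0.01\cos\omega+0.15\,(1-\cos\theta)\sin\delta-1.15\,(\sin\omega+\sin\delta-\theta\cos\omega).
\]
Using $\sin x-x\cos x\le x^3/3$ for $x\ge0$, we get
\[
\sin\omega+\sin\delta-\theta\cos\omega=(\sin\omega-\omega\cos\omega)+(\sin\delta-\delta\cos\delta)+\delta D\le0.504\,\omega^3+0.48\,D .
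\]
Therefore
\[
F\ge2.348\,D-0.58\,\omega^3\ge(0.399-0.348)\,\omega^2>0 .
\]

\smallskip\noindent$\bullet$ \textbf{The other ten segments.}
On each of them, $\delta$ is an affine function of $\omega$ whose slope $\mu$ satisfies $|\mu|\le0.6$. Moreover,
\[
0.6\le\omega\le2.6,\qquad 0.48\le\delta\le0.88,\qquad 1.08\le\theta\le3.15 .
\]
Fix $\rho\in[0,1]$, and let primes denote derivatives with respect to $\omega$ along the segment. We bound $G''$ and $F''$ from above, which reduces the claim to the endpoints.

From $G=1.15\,\delta+0.075\bigl(\sin(\omega+\delta)-\sin(\omega-\delta)\bigr)-\sin\omega$ we obtain
\[
G''\le0.075\bigl((1+\mu)^2+(1-\mu)^2\bigr)+1<\tfrac54 .
\]
Put $m=2.4+\rho^2/2$ and $k=1.89+\rho$. Since $2\cos\theta\sin\delta=\sin(\omega+2\delta)-\sin\omega$,
\begin{align*}
F={}&m\cos\delta-(1.15\rho-0.15)\sin\delta+(1.15\,\theta-k)\cos\omega-1.15\sin\omega\\
&-0.075\,\rho\,\bigl(\sin(\omega+2\delta)-\sin\omega\bigr).
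\end{align*}
Differentiating twice,
\begin{align*}
F''={}&-\mu^2\bigl(m\cos\delta-(1.15\rho-0.15)\sin\delta\bigr)+(k-1.15\,\theta)\cos\omega\\
&-1.15\,(1+2\mu)\sin\omega+0.075\,\rho\,\bigl((1+2\mu)^2\sin(\omega+2\delta)-\sin\omega\bigr).
\end{align*}
The first term is at most $0$, because $2.4\cos0.88>1$. The second is at most $1.74$, because $1.89\le k\le2.89$ and $1.24\le1.15\,\theta\le3.63$. The third is at most $0.23$, because $1+2\mu\ge-0.2$. The fourth is at most $0.075\cdot2.2^2<0.37$. Thus $F''<\tfrac52$.

If $g''\le K$ on an interval of length $\Delta$, with $K\ge0$, then $g$ is everywhere at least the smaller of its two endpoint values minus $K\Delta^2/8$. So it is enough to have
\[
G\ge\tfrac5{32}\Delta^2\qquad\text{and}\qquad F^*:=\min_{0\le\rho\le1}F>\tfrac5{16}\Delta^2
\]
at both ends of each segment, where $\Delta$ is the increase of $\omega$ along the segment. The following values suffice.
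\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
range of $\omega$ & $\Delta$ & $G$ at least & $F^*$ at least\\ \hline\hline
$[0.6,\,1.2]$ & $0.30$ & $0.0141$ & $0.029$\\
$[1.2,\,2.0]$ & $0.20$ & $0.0063$ & $0.013$\\
$[2.0,\,2.6]$ & $0.15$ & $0.0036$ & $0.008$\\ \hline
\end{tabular}
\end{center}
By~\eqref{eq:quad},
\[
F^*=\begin{cases}
F_0 & \text{if } S\le0,\\
F_0-S^2/(2\cos\delta) & \text{if } 0\le S\le\cos\delta,\\
F_0-S+\tfrac12\cos\delta & \text{if } S\ge\cos\delta .
\end{cases}
\]
Table~\ref{tab:nodes} lists the values at the eleven points. Every row meets the requirements of the segments incident to it, which completes the proof.
\end{proof}

\begin{table}[htb]
\centering
\begin{tabular}{|c|c||r|r|r||c|c|}
\hline
$\omega$ & $\delta$ & \multicolumn{1}{c|}{$F_0$} & \multicolumn{1}{c|}{$S$} & \multicolumn{1}{c||}{$\cos\delta$} & $G\ge$ & $F^*\ge$\\ \hline\hline
$0.60$ & $0.480$ & $1.0139$ & $1.3890$ & $0.8870$ & $0.0445$ & $0.068$\\
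$0.90$ & $0.650$ & $1.0337$ & $1.3195$ & $0.7961$ & $0.0206$ & $0.112$\\
$1.20$ & $0.800$ & $0.8564$ & $1.1425$ & $0.6967$ & $0.0269$ & $0.062$\\
$1.40$ & $0.850$ & $0.6819$ & $0.9631$ & $0.6600$ & $0.0112$ & $0.048$\\
$1.60$ & $0.880$ & $0.4672$ & $0.7659$ & $0.6372$ & $0.0090$ & $0.019$\\
$1.80$ & $0.876$ & $0.2621$ & $0.5532$ & $0.6402$ & $0.0073$ & $0.023$\\
$2.00$ & $0.837$ & $0.1018$ & $0.3316$ & $0.6697$ & $0.0068$ & $0.019$\\
$2.15$ & $0.782$ & $0.0350$ & $0.1597$ & $0.7095$ & $0.0045$ & $0.017$\\
$2.30$ & $0.710$ & $0.0132$ & $-0.0136$ & $0.7584$ & $0.0056$ & $0.013$\\
$2.45$ & $0.620$ & $0.0435$ & $-0.1890$ & $0.8139$ & $0.0081$ & $0.043$\\
$2.60$ & $0.550$ & $0.0471$ & $-0.3342$ & $0.8525$ & $0.0498$ & $0.047$\\ \hline
\end{tabular}
\caption{The vertices of the polygonal curve, in radians. The first two columns are exact, the next three are rounded to four decimals, and the last two are rounded down.}
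\label{tab:nodes}
\end{table}

\end{document}
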